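\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fC}{\mathfrak C}
\newcommand{\iw}{\mathfrak i}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
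\newcommand{\tW}{\widetilde W}
\newcommand{\Wa}{W_{\mathrm{af}}}
\newcommand{\Ob}{\bar{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Cluster integrable systems and loop groups beyond type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cluster integrable systems of Goncharov and Kenyon are labeled by Newton polygons and live on double Bruhat cells in the loop group of $PGL_n$. We construct their counterparts for every simple Lie group. The polygon is replaced by a pair of straight conjugacy classes in the extended affine Weyl group. We prove that the coefficients of the fundamental characters form a Liouville integrable system on the corresponding cell, and that the invariant tori are abelian varieties isogenous to generalized Prym varieties. We also treat arbitrary double Bruhat cells in loop groups: the non-zero coefficients are always algebraically independent and define a degenerately integrable system, and a combinatorial criterion decides when that system is Liouville integrable.
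\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A weighted network on a cylinder encodes a matrix depending on a spectral parameter, that is, a loop. When the cylinder is closed up into a torus, the coefficients of the characteristic polynomial of that loop become the Hamiltonians of an integrable system \cite{GSTV}. These are the \emph{cluster integrable systems} which Goncharov and Kenyon built from the dimer model \cite{GK,Iz22}. They are labeled by convex lattice polygons, linearize on Jacobians \cite{Fock}, and include the relativistic Toda lattice and the pentagram map. Fock and Marshakov \cite{FM} identified their phase spaces with quotients of double Bruhat cells in the loop group of $PGL_n$.

The last description makes sense for any simple group, and conjugation invariant functions always Poisson commute. The problem is to decide whether there are enough of them. Williams \cite{Wil} proved integrability for cells attached to pairs of affine Coxeter elements. Kruglinskaya and Marshakov \cite{KM} conjectured that the construction of \cite{FM} extends to affine groups of other types, and studied Toda systems of type $D$; see \cite{LL} for more recent examples of Toda type. Izosimov \cite{Iz} found network models for finite-dimensional groups of types $B$ and $C$, and named loop groups and integrable systems as the next step. To our knowledge, no analog of the full Goncharov--Kenyon family has been established outside type~$A$.

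In this paper we solve the integrability problem for all double Bruhat cells in the (untwisted) loop group of any simple group. Theorem \ref{thm1} extends the classical part of the Goncharov--Kenyon theory to all types. Polygons become pairs of \emph{straight} conjugacy classes in the extended affine Weyl group, Hamiltonians are indexed by interior points of a \emph{Newton diagram}, and Jacobians become Prym varieties of cameral curves. Theorem \ref{thm2} covers arbitrary cells. It shows in particular that the type $A$ criterion for integrability, namely minimality of length in a conjugacy class, fails in other types. The proofs are uniform in the type. In place of networks they use factorization coordinates, of which the networks of \cite{Iz} are a graphical form.

Several ingredients come from earlier work. Integrability on double Bruhat cells in finite-dimensional groups was studied in \cite{HKKR,Resh}. Elliptic and rational relatives of our systems, in which one prescribes relative positions in the affine Grassmannian, appear in \cite{HM,EP}. The linearization combines the factorization method \cite{RS} with abelianization on cameral curves \cite{Don}. The combinatorics is borrowed from the theory of affine Deligne--Lusztig varieties. Straight classes were classified by He and Nie \cite{HN}. The idea of finding generic Newton points by means of Demazure powers and total positivity is due to He \cite{He}. Our analog of Pick's formula is a form of Kottwitz's formula for the defect \cite{Kot}, and Proposition \ref{prop:lower} is modeled on the Hodge--Newton decomposition of \cite{GHKR}.

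\subsection{Double Bruhat cells and their spectral invariants}

\paragraph{Loop groups.} Let $G$ be a simply connected simple complex Lie group of rank $r$. Fix opposite Borel subgroups $B_\pm$, and let $T=B_+\cap B_-$. Let $W$ be the Weyl group and $Q^\vee\subset P^\vee\subset\ft$ the coroot and coweight lattices. A coweight $\mu$ defines a loop $z^\mu\in T$, which may involve fractional powers of $z$. Let $\G$ be the group generated by these loops and $G(\C[z^{\pm1}])$. Its quotient by the center of $G$ is the polynomial loop group of the adjoint group. Set
$$
\B_+:=\{g\in G(\C[z])\mid g(0)\in B_+\},\qquad \B_-:=\{g\in G(\C[z^{-1}])\mid g(\infty)\in B_-\}.
$$

The \emph{extended affine Weyl group} is $\tW:=P^\vee\rtimes W=\Wa\rtimes\Omega$. Here $\Wa$ is generated by simple reflections $s_0,\dots,s_r$, and $\Omega$ consists of the elements whose length $\ell$ is zero. We write translations as $z^\mu$ and take representatives $\dot w$ in $z^\mu N_G(T)$. The group $\tW$ acts linearly on $\ft$ through $W$, and we put $d(w):=\dim\ft^w$. The simple roots $\alpha_0,\dots,\alpha_r$ are viewed as linear functions on $\ft$, so $\alpha_0$ is minus the highest root.

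Throughout, $u,v\in\tW$ lie in the same coset $\Wa\,\omega$, where $\omega\in\Omega$, and $\mu$ is a coweight with $z^\mu\in\Wa\,\omega$. The \emph{double Bruhat cell}
$$
\G^{u,v}:=\B_+\dot u\B_+\cap\B_-\dot v\B_-
$$
is a smooth irreducible variety of dimension $r+\ell(u)+\ell(v)$, see \cite[Section 4]{Wil}. (The case $\omega\ne1$ reduces to $\omega=1$, because $\dot\omega$ normalizes $\B_\pm$.)

\paragraph{The Poisson bracket.} Write $L\g:=\g[z^{\pm1}]=\fn_-\oplus\ft\oplus\fn_+$, where $\fb_\pm=\ft\oplus\fn_\pm$ is the Lie algebra of $\B_\pm$. Let $P_-,P_0,P_+$ be the projections, and let $R_\pm:=\pm(P_\pm+\frac12P_0)$, so that $R_+-R_-=1$. Fix an invariant inner product $(\,,)$ on $\g$, and let $\langle\xi,\eta\rangle$ be the constant term of $(\xi(z),\eta(z))$. We identify tangent vectors at a loop $g$ with elements of $L\g$ by right translation, and we always abbreviate $A:=\Ad_g$. The \emph{standard Poisson structure} assigns to a function with gradient $\varphi\in L\g$ the Hamiltonian vector
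\begin{equation}\label{eq:ham}
\xi_\varphi:=AR_\pm A^{-1}\varphi-R_\pm\varphi .
\end{equation}
Both signs give the same result. This structure is multiplicative, and double Bruhat cells are Poisson subvarieties \cite{Wil}.

Our phase space is the Poisson variety $\X^{u,v}:=\G^{u,v}/\Ad T$. We consider it up to birational equivalence, so we may assume that it is smooth and that the quotient map is a submersion whose fibers are orbits. We denote the generic rank of its Poisson tensor by $\rk\X^{u,v}$.

Let $\varpi_1,\dots,\varpi_r$ be the fundamental weights, $\chi_1,\dots,\chi_r$ the fundamental characters, and $\eps_i:=\varpi_i(\mu)$. The \emph{spectral invariants} $H_{ij}$ are defined by
$$
\chi_i(g(z))=\sum_{j\in\eps_i+\Z}H_{ij}(g)z^j .
$$
Their gradients satisfy $A\varphi=\varphi$, so \eqref{eq:ham} takes the Lax form $\xi_\varphi=(A-1)R_\pm\varphi$, and the $H_{ij}$ Poisson commute. Let $p$ be the dimension of the span of their Hamiltonian vectors at a generic point of $\X^{u,v}$. The system is \emph{Liouville integrable} if $\rk\X^{u,v}=2p$. It is \emph{degenerately integrable} if there are $\dim\X^{u,v}-p$ independent rational functions commuting with all $H_{ij}$.

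\paragraph{Type A.} For $G=SL_n$, the $H_{ij}$ are the coefficients of $\det(g(z)+\lambda)$, and so they sit at lattice points of a Newton polygon. On the cells considered in \cite{FM}, boundary points give Casimirs and interior points give Hamiltonians. The count required for integrability is Pick's formula.

\subsection{Integrable systems in arbitrary type}

\paragraph{Straight elements.} Every $w\in\tW$ has a power which is a translation, $w^n=z^{n\nu(w)}$. The vector $\nu(w)\in\ft$ is the \emph{Newton point} of $w$. One calls $w$ \emph{straight} if $\ell(w^n)=n\ell(w)$ for all $n\ge0$. Translations, affine Coxeter elements, and their powers are straight \cite{Spe,HN}.

An arbitrary element $u$ can be straightened. Recall the associative \emph{Demazure product} $*$ on $\tW$, given by $w*s_i=\max(w,ws_i)$ and $w*\omega=w\omega$ for $\omega\in\Omega$. Fix a reduced expression $u=s_{i_1}\cdots s_{i_l}\omega$ and put
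$$
w_{n,k}:=u^{*n}*s_{i_1}*\dots*s_{i_k},\qquad 0\le k\le l .
$$
Since $w_{n+1,k}=u*w_{n,k}$, the set $\{k\mid w_{n,k}=w_{n,k-1}\}$ grows with $n$. It therefore equals a fixed set $J$ for all $n\ge n_0$. Let $x_k$ be the product $s_{i_1}\cdots s_{i_k}$ with the factors in positions from $J$ omitted, and let $u^\flat:=x_l\omega$. For $n\ge n_0$ we have
\begin{equation}\label{eq:dem}
w_{n,k}=u^{*n}x_k,\qquad u^{*(n+q)}=u^{*n}(u^\flat)^q,\qquad \ell(u^{*(n+q)})=\ell(u^{*n})+q(l-|J|).
\end{equation}
It follows that $u^\flat$ is straight, of length $l-|J|$. Finally, set
$$
\beta_k:=x_{k-1}\alpha_{i_k},\qquad \fs:=\{h\in\ft^{u^\flat}\mid \beta_k(h)=0\text{ for all }k\in J\},\qquad \sigma(u):=\dim\fs .
$$

\begin{definition}
The \emph{excess} of $u$ is
$\delta(u):=\frac12\big(\ell(u)-\ell(u^\flat)-d(u)-d(u^\flat)\big)+\sigma(u)$.
\end{definition}

We will see that $\delta(u)$ is a nonnegative integer independent of the reduced expression. If $u$ is straight, then $J=\emptyset$, $u^\flat=u$, $\sigma(u)=d(u)$, and $\delta(u)=0$.

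\paragraph{The Newton diagram and the cameral curve.} Put
$$
m_i:=\min_{w\in W}\varpi_i(w\nu(u^\flat)),\qquad M_i:=\max_{w\in W}\varpi_i(w\nu(v^\flat)).
$$
The \emph{Newton diagram} of the cell $\G^{u,v}$ is
$$
\Delta:=\{(i,j)\mid 1\le i\le r,\ \ j\in\eps_i+\Z,\ \ m_i\le j\le M_i\}.
$$
Its \emph{interior} $\Delta^\circ$ is given by $m_i<j<M_i$, and the remaining points form its \emph{boundary}.

The \emph{cameral curve} $\Sigma$ of a generic $g\in\G^{u,v}$ is the smooth projective model, possibly disconnected, of the curve of pairs $(z,\gamma)$ with $z\in\C^*$, $\gamma\in z^\mu T$, and $\chi_i(\gamma)=\chi_i(g(z))$ for all $i$. (The single-valued coordinate is $z^{-\mu}\gamma$.) It is a $W$-cover of $\PP^1$ determined by the spectral invariants. Its \emph{Prym variety} $\Prym(\Sigma)$ is the identity component of $(\Pic^0(\Sigma)\otimes Q^\vee)^W$.

\paragraph{The main results.}

\begin{theorem}\label{thm1}
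Let $G$ be any simply connected simple group, and let $u,v$ be straight, with $\ell(u)+\ell(v)>0$. Then:
\begin{enumerate}
\item The functions $H_{ij}$, $(i,j)\in\Delta$, are algebraically independent and form a Liouville integrable system on $\X^{u,v}$. The $d(u)+d(v)$ boundary coefficients are Casimirs, and their generic joint level sets are symplectic of dimension
$$
\ell(u)+\ell(v)-d(u)-d(v)=2|\Delta^\circ| .
$$
\item Every irreducible component of a generic joint level set of the $H_{ij}$ is birational to an abelian variety isogenous to $\Prym(\Sigma)$. The Hamiltonian vector fields of the interior coefficients form a basis of its translation invariant vector fields.
\item Up to a birational Poisson isomorphism preserving all $H_{ij}$, the system depends only on $\omega$ and the $W$-orbits of $\nu(u)$ and $\nu(v)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $u,v\in\Wa\,\omega$ be arbitrary. Then:
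\begin{enumerate}
\item The functions $H_{ij}$, $(i,j)\in\Delta$, are algebraically independent on $\X^{u,v}$, and all other $H_{ij}$ vanish.
\item They form a degenerately integrable system.
\item One has $\rk\X^{u,v}=2p+2\delta(u)+2\delta(v)$. The system is Liouville integrable if and only if $\delta(u)=\delta(v)=0$.
\end{enumerate}
\end{theorem}

\begin{example}
Affine Coxeter elements have $\ell=r+1$ and $d=1$, which gives the $r$ Hamiltonians of the relativistic Toda lattice, cf.\ \cite{Wil}. Next, let $u=v$ be the translation by the coroot $\sum n_i\alpha_i^\vee$ of the highest root. Then $M_i=-m_i=n_i$. For $G=E_8$ we get a phase space of dimension $116$, with $16$ Casimirs and $\sum(2n_i-1)=50$ Hamiltonians.
\end{example}

\begin{example}
Suppose that the longest element of $W$ is $w_0=-1$, as in types $B$ and $C$. Every conjugate of $w_0$ in $\tW$ is a central symmetry about a point lying on $\ell(w_0)$ walls, so $w_0$ has minimal length in its class. However, $w_0^\flat=1$ and $\sigma(w_0)=0$, so $2\delta(w_0)=\ell(w_0)-r$. For $r\ge2$, the spectral invariants are thus not Liouville integrable on $\X^{w_0,v}$ for any $v$.
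\end{example}

\begin{remark}
The cluster varieties of \cite{FM} arise when one further divides $\X^{u,v}$ by the center of $G$ and by rescalings of $z$. Their coordinates, those of Fock and Goncharov \cite{FG}, are monomials in the parameters of \eqref{eq:fact} below. In the setting of Theorem \ref{thm1}, rescalings act non-trivially on some boundary coefficient. So this quotient removes one Casimir and changes generic symplectic leaves only by a finite group.
\end{remark}

The paper is organized as follows. Section \ref{sec2} describes a generic loop near $z=0$ and $z=\infty$. Section \ref{sec3} shows that such a loop is regular at all other points, and deduces independence. In Section \ref{sec4} we compute the rank of the bracket and prove integrability. Sections \ref{sec5} and \ref{sec6} establish the last two parts of Theorem \ref{thm1}.

\section{The behavior of a generic loop at zero}\label{sec2}

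\paragraph{The main lemma.} Let $\Phi_i\colon G\to\g$ be the gradient of $\chi_i$, so that the gradient of $H_{ij}$ is $\Phi_{ij}:=z^{-j}\Phi_i(g(z))$. Let $D:=\det(\Phi_i,\Phi_k)$ be the Gram determinant. We use three results of Steinberg \cite{St}.
\begin{enumerate}
\item[(S1)] The vectors $\Phi_i(g)$ lie in $\ker(1-\Ad_g)$. If $g$ is \emph{regular}, i.e., this kernel has dimension $r$, they form its basis.
\item[(S2)] Each joint level set of the $\chi_i$ in $G$ is a finite union of conjugacy classes.
\item[(S3)] On $T$, the function $D$ is a non-zero multiple of $\prod_\alpha(1-e^\alpha)$, the product being over all roots. So $D(g)\ne0$ exactly when $g$ is regular semisimple.
\end{enumerate}

Let $K:=\C((z))$, and let $\bar K$ be the field of Puiseux series, with valuation $\val$ and valuation ring $\Ob$. Denote by $I,\iw,\fn$ the $z$-adic completions of $\B_+,\fb_+,\fn_+$. The spaces $\iw$ and $\fn$ are orthogonal complements of each other in $\g(K)$. In this section, $x:=u^\flat$ and $\nu:=\nu(x)$.

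Call $g\in IuI$ \emph{non-degenerate} if $\val D(g)=-\ell(x)$. For such $g$, the space $\fc:=\ker(1-A)\subset\g(K)$ consists, by (S1), of the series $\sum c_{ij}\Phi_{ij}$ with $j$ bounded above. Let $\fc_{\ge0}$ and $\fc_{>0}$ be the subspaces of series involving only $j\le m_i$ and only $j<m_i$, respectively.

\begin{lemma}\label{main}
A generic $g\in\G^{u,v}$ is non-degenerate and satisfies
$$
\fc\cap\fn=\fc_{>0},\qquad \fc\cap\iw\subset\fc_{\ge0},\qquad \dim\,(\fc\cap\iw)/\fc_{>0}=\sigma(u).
$$
\end{lemma}

In particular, $\sigma(u)$ does not depend on the reduced expression.

We start with two observations. First, $I$ acts trivially on $\iw/\fn=\ft$. Therefore
\begin{equation}\label{eq:cartan}
P_0\psi=wP_0(\Ad_y^{-1}\psi)\qquad\text{for all } y\in IwI,\quad \psi\in\iw\cap\Ad_y\iw,
\end{equation}
and $P_0\psi$ can be any element of $\ft$. Indeed, both claims reduce to the case $y=\dot w$.

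Second, consider the \emph{inversions} of $x$, i.e., the positive affine roots made negative by $x^{-1}$. Their linear parts are the $\beta_k$ with $k\notin J$. As $x$ is straight, the inversion set of $x^n=z^{n\nu}$ is the disjoint union of the images of that of $x$ under $1,x,\dots,x^{n-1}$. It has $n\max(0,\alpha(\nu))$ elements with linear part $\alpha$. So, for every $x$-stable set $S$ of roots of $\g$,
\begin{equation}\label{eq:inv}
\#\{k\notin J\mid\beta_k\in S\}=\sum_{\alpha\in S}\max(0,\alpha(\nu)).
\end{equation}
Taking all roots, we get $\ell(x)=\sum_{\alpha>0}|\alpha(\nu)|=-2\sum_i m_i$.

\paragraph{Growth of eigenvalues.}

\begin{proposition}\label{prop:growth}
Let $g\in IuI$. Then $H_{ij}(g)=0$ for $j<m_i$, and $\val D(g)\ge-\ell(x)$. If $g$ is non-degenerate and conjugate to $\gamma\in T(\bar K)$, then the vectors $z^{-m_i}\Phi_i(\gamma)$ form a basis of $\ft(\Ob)$. In that case $\fc\cap\fn=\fc_{>0}$ and $\fc\cap\iw\subset\fc_{\ge0}$.
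\end{proposition}

\begin{proof}
The power $g^n$ lies in the closure of $Iu^{*n}I$. By \eqref{eq:dem}, its entries in the $i$th fundamental representation have valuation at least $nm_i-C$, with $C$ independent of $n$. So all eigenvalues of $g$ in that representation have valuation at least $m_i$. This gives the first claim.

If $D(g)\ne0$, then $g$ is conjugate to some $\gamma\in T(\bar K)$. The vector $\Phi_i(\gamma)$ is a combination of constant vectors whose coefficients are those eigenvalues, so $z^{-m_i}\Phi_i(\gamma)\in\ft(\Ob)$. The Gram determinant of these $r$ vectors is $z^{\ell(x)}D(g)$. Hence it lies in $\Ob$, and the vectors form a basis when it is a unit.

For non-degenerate $g$, it follows that $\fc_{\ge0}$ (resp.\ $\fc_{>0}$) consists of those $\psi\in\fc$ for which all eigenvalues of $\ad\psi$ have nonnegative (resp.\ positive) valuation. So $\fc\cap\iw\subset\fc_{\ge0}$ and $\fc\cap\fn\subset\fc_{>0}$. Conversely, if $j<m_i$, then $H_{ij}$ vanishes on $Ig$, and so $\Phi_{ij}\in\iw^\perp=\fn$.
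\end{proof}

\paragraph{Monomial loops.} Since $x^\flat=x$, the above also applies to $IxI$, with the same numbers $m_i$.

\begin{proposition}\label{prop:mono}
For generic $t\in T$, the loop $t\dot x$ is non-degenerate. Furthermore, the number of indices $i$ with $m_i\in\eps_i+\Z$ is $d(x)$. Hence $\dim\fc_{\ge0}/\fc_{>0}=d(x)$ for all non-degenerate $g\in IuI$.
\end{proposition}

\begin{proof}
Let $g=t\dot x$. Some power of $g$ lies in $Tz^{n\nu}$. So $A$ is semisimple, and on the sum of root spaces over the $x$-orbit of $\alpha$ its eigenvalues have the form $cz^{\alpha(\nu)}$, $c\in\C^*$. If the orbit has $q$ elements, then $A^q$ acts on that sum by a scalar, which depends on $t$ through the product of the roots in the orbit. This character is non-trivial when $\alpha$ does not vanish on $\ft^x$. We take $t$ such that $c\ne1$ for all orbits of that kind.

Let $\fm\subset\g$ be the centralizer of $\nu$. The eigenvalues of $A$ on $\fm(K)$ are constants, so they agree with those of $A_1:=A|_{z=1}$ on $\fm$. The automorphism $A_1$ of $\fm$ is semisimple and inner, as the centralizer of $\nu$ in $G$ is connected. So its fixed subalgebra $\fz\subset\fm$ is reductive of rank $r$. By the choice of $t$, the space $\ft^x$ is central in $\fz$. We claim that $\fz$ is abelian.

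By \eqref{eq:inv}, no inversion of $x$ is an affine root of $\fm$. Therefore the affine action of $x$ preserves the convex set
\begin{equation}\label{eq:alcove}
\{h\in\ft_{\mathbb R}\mid 0<\alpha(h)<1\text{ for all positive roots $\alpha$ of }\fm\}.
\end{equation}
Modulo the center of $\fm$, this action has finite order, so it fixes a rational point $h$ of that set. Then $\theta:=\exp(2\pi\sqrt{-1}\ad h)$ is a finite order automorphism of $\fm$ which commutes with $A_1$ and has fixed subalgebra $\ft$. Thus $\fz^\theta=\ft^x$ is central in $\fz$, and $\theta$ fixes no non-zero vector of $[\fz,\fz]$. But a finite order automorphism of a non-zero semisimple Lie algebra always fixes a non-zero vector \cite{BM}. This proves the claim.

So the eigenvalue $1$ of $A$ has multiplicity $r$, and (S3) gives $\val D(g)=\sum_\alpha\min(0,\alpha(\nu))=-\ell(x)$.

Let $\pi$ be the orthogonal projection of $\g(K)$ onto $\fc$. It kills the root spaces outside $\fm$, and on $\fm(K)$ it is a polynomial in $A$ with constant coefficients. As $x$ has no inversions in $\fm$, the operator $A$ preserves $\fn\cap\fm(K)$. So $\pi(\fn)\subset\fc\cap\fn=\fc_{>0}$. The product $(\psi,\psi')$ has positive valuation for $\psi\in\fc_{\ge0}$, $\psi'\in\fc_{>0}$. Hence $\fc_{\ge0}\subset\fn^\perp=\iw$. By \eqref{eq:cartan} and the inclusion $\ft^x\subset\fc$, the map $P_0$ now identifies $\fc_{\ge0}/\fc_{>0}$ with $\ft^x$. By definition, the dimension of this quotient is the number of $i$ with $m_i\in\eps_i+\Z$.
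\end{proof}

\paragraph{Reduction to a Levi subgroup.} Let $I_N\subset I$ be the subgroup of elements congruent to $1$ modulo $z^N$. The quotient $IuI/I_N$ is a smooth irreducible variety, on which $I$ acts by conjugation through a finite-dimensional group.

\begin{proposition}\label{prop:lower}
Every non-degenerate $g\in IuI$ satisfies $\dim\,(\fc\cap\iw)/\fc_{>0}\ge\sigma(u)$.
\end{proposition}

\begin{proof}
The left-hand side is the dimension of the space of linear relations modulo $\iw$ among the vectors $\Phi_{i,m_i}$, where $m_i\in\eps_i+\Z$. These classes, as well as non-degeneracy, depend on finitely many coefficients of $g$. So, for large $N$, the non-degenerate loops violating the inequality form the preimage of an open conjugation invariant subset $O\subset IuI/I_N$. That preimage contains no loop centralizing $\fs$, since such a loop has $\fs\subset\fc\cap\iw$. To see that $O$ is empty, it suffices to show that the conjugates of loops centralizing $\fs$ are dense in $IuI/I_N$.

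Let $\fl\subset\g$ be the centralizer of $\fs$, and write $\iw=\iw_\fl\oplus\Lambda$, where $\iw_\fl=\iw\cap\fl(K)$ and $\Lambda=\iw\cap\fl^\perp(K)$. Let $E_i\in\fn_+$ and $F_i\in\fn_-$, $0\le i\le r$, be Chevalley generators. Consider
$$
g=t\,y_1\cdots y_l\,\dot\omega,\qquad y_k=\begin{cases}\dot s_{i_k}&\text{if }k\notin J,\\ \exp(a_kF_{i_k})&\text{if }k\in J.\end{cases}
$$
If all $a_k\ne0$, then $g\in IuI$. For $h\in\fs$, induction on $k$ gives $\Ad_{ty_1\cdots y_k}^{-1}h=x_k^{-1}h$, so $g$ centralizes $\fs$. Moreover, the spaces $\iw_k:=\Ad_{ty_1\cdots y_k}\iw$ are $\fs$-stable, and $(\iw_{k-1}+\iw_k)/\iw_{k-1}$ is a line of $\fs$-weight $-\beta_k$. As $\iw_0=\iw$ and $\iw_l=A\iw$, we obtain
$$
\dim\,(\Lambda+A\Lambda)/\Lambda\le L,\qquad L:=\#\{k\mid\beta_k|_\fs\ne0\}=\sum_{\alpha|_\fs\ne0}\max(0,\alpha(\nu)).
$$
The last equality is \eqref{eq:inv}.

When all $a_k=0$ and $t$ is generic, the description of eigenvalues in the previous proof shows that $\det(1-A)|_{\fl^\perp}$ has valuation $-L$. So for generic $t$ and $a_k$ its valuation is at most $-L$. This says that the relative index $[(1-A)\Lambda:\Lambda]$ of the two lattices is at least $L$. Since $(1-A)\Lambda\subset\Lambda+A\Lambda$, we conclude that $(1-A)\Lambda=\Lambda+A\Lambda$.

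Fix such a $g$. Consider the map $(b,b_1,b_2)\mapsto bb_1gb_2b^{-1}$, where $b,b_1,b_2\in I$ and $b_1,b_2$ centralize $\fs$. The image of its differential at the identity contains $(1-A)\Lambda+\iw_\fl+A\iw_\fl=\iw+A\iw$, which is the whole tangent space to $IuI$. So the induced map to $IuI/I_N$ is dominant, as needed.
\end{proof}

\begin{corollary}\label{cor:coset}
For every $g\in IxI$, the loop $tg$ is non-degenerate for generic $t\in T$.
\end{corollary}

\begin{proof}
Let $D_0$ be the coefficient of $z^{-\ell(x)}$ in $D$, viewed as a function on $IxI$. Each character occurring in $D|_T$ is a sum of $2r$ weights, two from every fundamental representation. So its value at $\gamma$ has valuation at least $2\sum m_i=-\ell(x)$. Consequently, at a non-degenerate point the gradient of $D_0$ lies in $\fc_{\ge0}$. Since $\sigma(x)=d(x)$, Propositions \ref{prop:mono} and \ref{prop:lower} give $\fc_{\ge0}\subset\iw=\fn^\perp$. By density of non-degenerate points, $D_0$ is invariant under left multiplication by $\exp\fn$. Being invariant under conjugation, it is also right invariant. So $D_0(tg)=D_0(tt'\dot x)$ for $g\in(\exp\fn)\,t'\dot x\,(\exp\fn)$, and Proposition \ref{prop:mono} applies.
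\end{proof}

\paragraph{Factorization coordinates.} Put $X_i(a):=\exp(aE_i)$ and $Y_i(a):=\exp(aF_i)$. We choose $\dot\omega$ so that it permutes the $E_i$, and hence the $F_i$. To see that this is possible, let $E(z):=\sum_{i=0}^rE_i$. Adjusting $\dot\omega$ by an element of $T$, we get $\Ad_{\dot\omega}E(z)=cE_0+E_1+\dots+E_r=E(cz)$. The basic invariant polynomial of top degree evaluates on $E(z)$ to a non-zero multiple of $z$ \cite{Kos}, so $c=1$.

Let $v=\omega s_{j_1}\cdots s_{j_{l'}}$ be a reduced expression. By \cite[Section 4]{Wil}, the formula
\begin{equation}\label{eq:fact}
g=t\,Y_{i_1}(a_1)\cdots Y_{i_l}(a_l)\,\dot\omega\,X_{j_1}(c_1)\cdots X_{j_{l'}}(c_{l'})
\end{equation}
defines an open embedding $T\times(\C^*)^{l+l'}\to\G^{u,v}$. The same is true if one moves $\dot\omega$ to the right end and then shuffles the $X$ factors with the $Y$ factors.

We also need a positivity property. If all $a_q>0$, then
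\begin{equation}\label{eq:pos}
Y_{k_1}(a_1)\cdots Y_{k_n}(a_n)\in I(s_{k_1}*\dots*s_{k_n})I,
\end{equation}
see \cite[Section 4]{He}. Indeed, the braid relations preserve positivity of parameters \cite{Lus}, and together with $Y_k(a)Y_k(a')=Y_k(a+a')$ they reduce the claim to the case of a reduced word.

\paragraph{Proof of the main lemma.} The coefficient of $z^{-\ell(x)}$ in $D(g)$ is a regular function of the parameters $(t,a,c)\in T\times\C^{l+l'}$ in \eqref{eq:fact}. Setting $a_k=0$ exactly for $k\in J$ gives an element of $IxI$. By Corollary \ref{cor:coset}, the coefficient is not identically zero. So a generic $g\in\G^{u,v}$ is non-degenerate. In view of Propositions \ref{prop:growth} and \ref{prop:lower}, it remains to prove that $P_0(\fc\cap\iw)\subset\fs$ for generic $g$.

Fix $n\ge n_0$, and let $g_k:=tY_{i_1}(a_1)\cdots Y_{i_k}(a_k)$. The loop $g^ng_k$ always lies in the closure of $Iw_{n,k}I$. By \eqref{eq:pos}, it lies in $Iw_{n,k}I$ itself when $t=1$, all $c_q=0$, and all $a_q>0$. So $g^ng_k\in Iw_{n,k}I$ for generic $g$ and all $k$.

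Take $\psi\in\fc\cap\iw\subset\iw\cap A\iw$. Since the expression for $u$ is reduced, $g_0I,\dots,g_lI$ is the only gallery of its type with the given ends. Hence it is fixed by $I\cap gIg^{-1}$, and $\psi\in\Ad_{g_k}\iw$ for all $k$. Put $h_k:=P_0(\Ad_{g_k}^{-1}\psi)$, so that $h_0=P_0\psi$. As $\psi$ commutes with $g$, formula \eqref{eq:cartan} for $y=g^ng_k$ gives $h_0=u^{*n}x_kh_k$. Comparing with the case $k=0$, we find $h_k=x_k^{-1}h_0$.

Applied to $g_{k-1}^{-1}g_k$, formula \eqref{eq:cartan} gives $h_{k-1}=s_{i_k}h_k$. For $k\in J$ we also have $h_{k-1}=h_k$, so $\beta_k(h_0)=\alpha_{i_k}(h_{k-1})=0$. Finally, $g_l^{-1}g\in\dot\omega I$ gives $h_l=\omega h_0$, that is, $xh_0=h_0$. Thus $h_0\in\fs$. \qed

\begin{remark}\label{rem:inf}
The Chevalley involution of $G$ combined with $z\mapsto z^{-1}$ exchanges $\B_+$ and $\B_-$, acts trivially on $\tW$, and replaces representations by their duals. So all of the above holds at $z=\infty$, with $u$ replaced by $v$, and the inequalities $j<m_i$, $j\le m_i$ replaced by $j>M_i$, $j\ge M_i$.
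\end{remark}

\section{Independence of the spectral invariants}\label{sec3}

\paragraph{Pick's formula.}

\begin{proposition}\label{prop:pick}
One has $2|\Delta|=\ell(u^\flat)+\ell(v^\flat)+d(u^\flat)+d(v^\flat)$.
\end{proposition}

\begin{proof}
Let $f_i$ and $f_i'$ be the fractional parts of $\eps_i-m_i$ and $M_i-\eps_i$. Since $m_i\le0\le M_i$, we have
$$
|\Delta|=\sum\nolimits_i(M_i-m_i+1-f_i-f_i').
$$
Take a non-degenerate $g$. The $(i,k)$ entry of the Gram matrix of the vectors $z^{-m_i}\Phi_i(g)$ lies in $\Ob\cap z^{f_i+f_k}K$, and the determinant is a unit. So there is a permutation $\pi$ with $f_i+f_{\pi(i)}\in\Z$ for all $i$. Hence $2\sum f_i$ is the number of non-zero $f_i$, which is $r-d(u^\flat)$ by Proposition \ref{prop:mono}. Likewise, $2\sum f_i'=r-d(v^\flat)$. It remains to use $-2\sum m_i=\ell(u^\flat)$ and $2\sum M_i=\ell(v^\flat)$.
\end{proof}

\paragraph{The tangent space of a cell.} Let $g\in\G^{u,v}$. The spaces $\fb_+$ and $\fb_-$ have codimensions $\ell(u)$ and $\ell(v)$ in $\fb_++A\fb_+$ and $\fb_-+A\fb_-$, respectively. Since $\fb_++\fb_-=L\g$ and $\fb_+\cap\fb_-=\ft$, the space
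$$
V:=(\fb_++A\fb_+)\cap(\fb_-+A\fb_-)
$$
has dimension $r+\ell(u)+\ell(v)$. It contains the tangent space to $\G^{u,v}$ at $g$, and so coincides with it. Its annihilator is
\begin{equation}\label{eq:ann}
V^\perp=(\fn_+\cap A\fn_+)\oplus(\fn_-\cap A\fn_-),
\end{equation}
because the right-hand side is orthogonal to $V$ and has codimension $\dim V$.

\paragraph{Regularity away from zero and infinity.} The next result connects the local analysis to the whole cell.

\begin{proposition}\label{prop:reg}
For generic $g\in\G^{u,v}$, the element $g(z)$ is regular for every $z\in\C^*$.
\end{proposition}

\begin{proof}
The condition is constructible, so it is enough to verify it on a dense set. Consider the dense open set of non-degenerate loops at which the map $H=(H_{ij})$ has maximal rank. The fibers of $H$ in that set are smooth, with tangent spaces $\ker dH$. Let $F$ be a component of a fiber. The Laurent polynomial $D(g(z))$ is the same for all $g\in F$, and regularity can fail only at its finitely many roots. Let $z_0$ be one of them. By (S2), there is a dense open subset of $F$ on which $g(z_0)$ stays in one conjugacy class. For $g$ in that subset,
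\begin{equation}\label{eq:class}
\xi(z_0)\in\operatorname{im}(1-A(z_0))\qquad\text{for all }\xi\in V\cap\ker dH .
\end{equation}

Let $\eta\in L\g$ satisfy $(\eta(z),\Phi_i(g(z)))\equiv0$ for all $i$. As $g$ is regular semisimple over the fields $\C((z^{\pm1}))$, we can write $\eta=(1-A)\zeta_\pm$ with $\zeta_\pm\in\g((z^{\pm1}))$. Put $\zeta:=P_-\zeta_++P_+\zeta_-\in L\g$. Then $\zeta_\pm-\zeta$ lies in the completion of $\fb_\pm$, so the vector
$$
\xi:=\eta-(1-A)\zeta=(1-A)(\zeta_\pm-\zeta)
$$
belongs to $V\cap\ker dH$. By \eqref{eq:class}, we get $\eta(z_0)\in\operatorname{im}(1-A(z_0))$.

The loops $\eta$ in question form a direct summand of corank $r$ in the $\C[z^{\pm1}]$-module $L\g$. So their values at $z_0$ fill a subspace of codimension $r$. Thus $1-A(z_0)$ has corank at most $r$, and $g(z_0)$ is regular.
\end{proof}

\paragraph{Proof of independence.} From now on, $g\in\G^{u,v}$ is generic, and $\fC:=\ker(1-A)\subset L\g$. By Proposition \ref{prop:reg} and (S1), the loops $\Phi_{ij}$, $j\in\eps_i+\Z$, form a basis of $\fC$ over $\C$. So Lemma \ref{main} and Remark \ref{rem:inf} give
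\begin{equation}\label{eq:C}
\begin{gathered}
\fC\cap\fn_+=\operatorname{span}\{\Phi_{ij}\mid j<m_i\},\qquad \fC\cap\fn_-=\operatorname{span}\{\Phi_{ij}\mid j>M_i\},\\
\dim\,(\fC\cap\fb_+)/(\fC\cap\fn_+)=\sigma(u),\qquad \dim\,(\fC\cap\fb_-)/(\fC\cap\fn_-)=\sigma(v).
\end{gathered}
\end{equation}

Suppose that $\varphi=\sum_{(i,j)\in\Delta}c_{ij}\Phi_{ij}$ annihilates $V$. By \eqref{eq:ann}, we have $\varphi=\psi_++\psi_-$, where both $\psi_\pm$ and $A^{-1}\psi_\pm$ lie in $\fn_\pm$. Since $A^{-1}\varphi=\varphi$ and $\fn_+\cap\fn_-=0$, it follows that $\psi_\pm\in\fC\cap\fn_\pm$. By \eqref{eq:C}, all $c_{ij}$ vanish. So the differentials $dH_{ij}$, $(i,j)\in\Delta$, are independent. The other $H_{ij}$ vanish by Proposition \ref{prop:growth} and Remark \ref{rem:inf}. This proves the first part of Theorem \ref{thm2}. \qed

\section{The rank of the Poisson bracket and integrability}\label{sec4}

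\paragraph{Calculation of the rank.} Let $\kappa:=\dim(\fC\cap\ft)$. The tangent space to the $T$-orbit of $g$ is $(A-1)\ft$, so $\dim\X^{u,v}=\ell(u)+\ell(v)+\kappa$.

\begin{proposition}\label{prop:rank}
One has
$$
\rk\X^{u,v}=\ell(u)+\ell(v)-d(u)-d(v)+2\kappa,\qquad p=|\Delta|-\sigma(u)-\sigma(v)+\kappa .
$$
\end{proposition}

\begin{proof}
Covectors on $\X^{u,v}$ are the classes modulo $V^\perp$ of elements $\varphi\in L\g$ with $P_0\varphi=P_0A^{-1}\varphi$. Such a covector is in the kernel of the Poisson tensor if $\xi_\varphi\in(A-1)\ft$. Put
$$
Z_\pm:=\{\psi\in\fb_\pm\cap A\fb_\pm\mid P_0\psi=P_0A^{-1}\psi\}.
$$
For $\psi\in Z_\pm$, formula \eqref{eq:ham} with $R_\mp$ gives $\xi_\psi=\mp\frac12(A-1)P_0\psi$, so $\psi$ is in the kernel. Conversely, let $\xi_\varphi=(A-1)h$ with $h\in\ft$. Then
$$
\psi_\pm:=R_\pm\varphi-h=A(R_\pm A^{-1}\varphi-h)
$$
lies in $Z_\pm$, and $\varphi=\psi_+-\psi_-$. So the kernel is $(Z_++Z_-)/V^\perp$. By \eqref{eq:cartan}, the map $P_0$ identifies $Z_+/(\fn_+\cap A\fn_+)$ with $\ft^u$, and likewise $Z_-/(\fn_-\cap A\fn_-)$ with $\ft^v$. Also, $Z_+\cap Z_-=\fC\cap\ft$. So the kernel has dimension $d(u)+d(v)-\kappa$, which gives the first formula.

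If $\varphi\in\fC$, then the elements $\psi_\pm$ above lie in $\fC$. So the span of the Hamiltonian vectors of the $H_{ij}$ on $\X^{u,v}$ is isomorphic to $\fC/(\fC\cap\fb_++\fC\cap\fb_-)$. The second formula now follows from \eqref{eq:C}.
\end{proof}

\paragraph{Liouville integrability.} Propositions \ref{prop:pick} and \ref{prop:rank} give $\rk\X^{u,v}-2p=2\delta(u)+2\delta(v)$. The left-hand side is even and nonnegative, since the $H_{ij}$ commute. Taking $v=\omega$, we see that $\delta(u)$ is always a nonnegative integer. This proves the third part of Theorem \ref{thm2}.

Now let $u,v$ be as in Theorem \ref{thm1}. One of the Newton points is non-zero and $G$ is simple, so $m_i<M_i$ for all $i$. An element of $\fC\cap\ft$ involves only those $\Phi_{ij}$ with both $j\le m_i$ and $j\ge M_i$, so $\kappa=0$. By Proposition \ref{prop:mono}, the boundary of $\Delta$ has $d(u)+d(v)$ points. As $\sigma=d$ for straight elements, Lemma \ref{main} shows that the corresponding gradients lie in $\fC\cap\fb_\pm\subset Z_\pm$. So the boundary coefficients are Casimirs. By Proposition \ref{prop:rank}, their number is the corank of the bracket, and $p=|\Delta^\circ|$. Since $\delta(u)=\delta(v)=0$, the first part of Theorem \ref{thm1} follows. \qed

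\paragraph{Degenerate integrability.} Let $u,v$ be arbitrary again. The additional first integrals are invariants of conjugation by $I$ and by its counterpart at infinity.

Fix a large $N$. Let $Y\subset IuI/I_N$ be the closure of the union of the $I$-orbits meeting the image of $\G^{u,v}$. By Rosenlicht's theorem, a dense open invariant subset of $Y$ admits a submersion whose fibers are orbits. That subset meets the image of $\G^{u,v}$. We thus get a $T$-invariant rational map $q_+$ on $\G^{u,v}$ such that, at generic $g$,
$$
\ker dq_+=V\cap\big((1-A)\iw+Az^N\g[[z]]\big).
$$
By the Cayley--Hamilton theorem, the inverse of $1-A$ on its image is given by a matrix whose entries are polynomials in those of $A$, divided by $D(g)$. So its pole order is bounded uniformly over non-degenerate $g$. We may therefore choose $N$ so that $\operatorname{im}(1-A)\cap Az^N\g[[z]]\subset(1-A)\iw$. Since $\ker dH\subset\operatorname{im}(1-A)$, this gives $\ker dH\cap\ker dq_+=V\cap(1-A)\iw$.

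Define $q_-$ similarly at infinity, and let $\hat\fb_\pm$ be the completions of $\fb_\pm$. The kernel of the differential of $(H,q_+,q_-)$ is
$$
V_0:=V\cap(1-A)\hat\fb_+\cap(1-A)\hat\fb_- .
$$
It contains $(A-1)\ft$ and all $\xi_\varphi$ with $\varphi\in\fC$, so the components of $q_\pm$ commute with the $H_{ij}$.

Conversely, let $\xi\in V_0$. By Proposition \ref{prop:reg}, the operator $1-A(z)$ has constant rank on $\C^*$, so $\xi=(A-1)\zeta$ for some $\zeta\in L\g$. By definition of $V_0$, the loop $\zeta$ differs from an element of $\hat\fb_\pm$ by a series in the $\Phi_{ij}$. All but finitely many terms of that series lie in $\fn_\pm$. Hence $\xi=(A-1)\zeta_\pm$ for some $\zeta_\pm\in\fb_\pm$. Then $\varphi:=\zeta_+-\zeta_-$ lies in $\fC$, and $\zeta_+\in R_+\varphi+\ft$. So $\xi\in\xi_\varphi+(A-1)\ft$. Thus the map $(H,q_+,q_-)$ has rank $\dim\X^{u,v}-p$, which finishes the proof of Theorem \ref{thm2}. \qed

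\section{Linearization on Prym varieties}\label{sec5}

In this section $u,v$ are as in Theorem \ref{thm1}, and the values of the $H_{ij}$ are generic.

\paragraph{Holomorphic differentials.} The cotangent space of $\Prym(\Sigma)$ is the space of $W$-equivariant $\ft$-valued holomorphic forms on $\Sigma$. We write such forms as $\eta\,dz/z$.

\begin{proposition}\label{prop:forms}
The equations
\begin{equation}\label{eq:forms}
(\Phi_i(\gamma),\eta)=\sum\nolimits_j\eta_{ij}z^j,\qquad i=1,\dots,r,
\end{equation}
define an isomorphism $\eta\,dz/z\mapsto(\eta_{ij})$ between that space and $\C^{\Delta^\circ}$.
\end{proposition}

\begin{proof}
Let $\eta\,dz/z$ be equivariant and holomorphic over $\C^*$. The form $z^{-\eps_i}(\Phi_i(\gamma),\eta)\,dz/z$ is $W$-invariant, so it descends to a regular form on $\C^*$. This gives finite expansions \eqref{eq:forms}. Since $dz/z$ has simple poles at the points over $0$ and $\infty$, the form $\eta\,dz/z$ is holomorphic there exactly when $\eta$ vanishes there. By Proposition \ref{prop:growth} and Remark \ref{rem:inf}, this means that only exponents $m_i<j<M_i$ occur. So the map is well defined. It is injective by (S1).

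Conversely, given $(\eta_{ij})\in\C^{\Delta^\circ}$, equations \eqref{eq:forms} determine an equivariant meromorphic function $\eta$. We need to check that $\eta\,dz$ has no poles over $\C^*$. Over a dense open subset of $\C^\Delta$, the curves $\Sigma$ form a smooth family. Our value of $H$ lies in that subset, as $H$ is dominant. Deform $H_{ij}$ to $H_{ij}+\tau\eta_{ij}$. Differentiating the equations of the curve, we see that $\eta$ is the $\tau$-derivative of $\log\gamma$ at fixed $z$. In local coordinates $(\tau,w)$ on the family, this reads
$$
\eta\,dz=\big(\partial_\tau\log\gamma\cdot\partial_wz-\partial_w\log\gamma\cdot\partial_\tau z\big)\,dw,
$$
which is holomorphic.
\end{proof}

\paragraph{Solution by factorization.} The following is a version of the factorization theorem of \cite{RS}.

\begin{proposition}\label{prop:fact}
Let $g(\tau)$, $0\le\tau\le1$, be a piecewise smooth path in $\G^{u,v}$ with velocity $\xi_{\varphi(\tau)}+(A-1)h(\tau)$, where $h(\tau)\in\ft$ and $\varphi(\tau)=\sum_{\Delta^\circ}c_{ij}(\tau)\Phi_{ij}(g(\tau))$. Put $t_{ij}:=\int_0^1c_{ij}\,d\tau$. Then there are holomorphic maps $b_+\colon\PP^1\setminus\{\infty\}\to G$ and $b_-\colon\PP^1\setminus\{0\}\to G$, with $b_+(0)\in B_+$ and $b_-(\infty)\in B_-$, such that
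$$
g(1)=b_\pm g(0)b_\pm^{-1},\qquad b_+^{-1}b_-=\exp\sum t_{ij}\Phi_{ij}(g(0)).
$$
\end{proposition}

\begin{proof}
Solve the linear equations $\dot b_\pm b_\pm^{-1}=-R_\pm\varphi-h$ with $b_\pm=1$ at $\tau=0$. The right-hand sides lie in $\fb_\pm$, so the solutions have the stated dependence on $z$. The velocity of $g$ equals $(1-A)\dot b_\pm b_\pm^{-1}$, so $b_\pm^{-1}gb_\pm$ is constant. The right logarithmic derivative of $b_+^{-1}b_-$ is $\Ad_{b_+}^{-1}\varphi=\sum c_{ij}(\tau)\Phi_{ij}(g(0))$. The elements $\Phi_{ij}(g(0))$ commute, and the result follows by integration.
\end{proof}

\paragraph{The spectral transform.} To a generic point $(z,\gamma)\in\Sigma$ assign the flag $kB_+$, where $k^{-1}g(z)k=\gamma$. This extends to a map $\Sigma\to G/B_+$. Let $e(g)\in\Pic(\Sigma)\otimes Q^\vee$ be the pullback of the $T$-bundle $G/[B_+,B_+]\to G/B_+$. It does not change when $g$ is conjugated by $T$.

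Let $F\subset\X^{u,v}$ be a component of a generic level set of $H$. Replacing $F$ by a dense open subset, we may assume that it is smooth, that $e$ is regular on it, and that the Hamiltonian vector fields of the interior coefficients form a frame on it. The last property comes from the first part of Theorem \ref{thm1}.

In the situation of Proposition \ref{prop:fact}, the maps $b_+$ and $b_-$ identify $e(g(0))$ with $e(g(1))$ over $z\ne\infty$ and $z\ne0$, respectively. So these bundles differ by the bundle with transition function $\exp\sum t_{ij}z^{-j}\Phi_i(\gamma)$. In particular, $de$ takes the Hamiltonian vector field of $H_{ij}$ to a constant $W$-invariant class in $H^1(\Sigma,\mathcal O)\otimes\ft$. Up to a common sign, its Serre pairing with $\eta\,dz/z$ is
$$
\sum_{z(P)=0}\operatorname{Res}_P\,z^{-j}(\Phi_i(\gamma),\eta)\frac{dz}z=|W|\,\eta_{ij}.
$$
By Proposition \ref{prop:forms}, these classes form a basis of the tangent space to $\Prym(\Sigma)$. So $e$ is an \'etale map from $F$ to a translate of $\Prym(\Sigma)$, which we identify with $\Prym(\Sigma)$.

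Over a dense Zariski open subset of $\Prym(\Sigma)$, the map $e$ is a finite covering. Therefore $e_*\pi_1(F)$ has finite index in $\pi_1(\Prym(\Sigma))$. Let $P'\to\Prym(\Sigma)$ be the corresponding isogeny. Then $e$ lifts to an \'etale morphism $e'\colon F\to P'$ which is surjective on fundamental groups.

Suppose that two points of $F$ have the same image in $P'$. They can be joined by a path whose image is a contractible loop. Lift that path to $\G^{u,v}$ and apply Proposition \ref{prop:fact}. The numbers $t_{ij}$ are integrals of invariant forms on $P'$ over the contractible loop, so they vanish. Then $b_+=b_-$ is holomorphic on all of $\PP^1$, and hence is a constant in $B_+\cap B_-=T$. So the two points coincide. Being injective and \'etale, $e'$ is an open embedding. This proves the second part of Theorem \ref{thm1}. \qed

\section{Cyclic shifts and discrete dynamics}\label{sec6}

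\paragraph{Cyclic shifts.} A \emph{cyclic shift} replaces $s_iw$ by $ws_i$, or conversely, provided that both have length $\ell(w)+1$.

\begin{proposition}\label{prop:shift}
A cyclic shift of $u$ or $v$ induces a birational Poisson isomorphism of phase spaces which preserves all $H_{ij}$.
\end{proposition}

\begin{proof}
The maps $(g_1,g_2)\mapsto g_1g_2$ and $(g_1,g_2)\mapsto g_2g_1$ from $\G^{s_i,1}\times\G^{w,v}$ to $\G^{s_iw,v}$ and $\G^{ws_i,v}$ are Poisson, by multiplicativity. In factorization coordinates one sees that they identify both $\X^{s_iw,v}$ and $\X^{ws_i,v}$ birationally with the quotient of the product by the action $(g_1,g_2)\mapsto(t_1g_1t_2^{-1},t_2g_2t_1^{-1})$ of $T\times T$. The loops $g_1g_2$ and $g_2g_1$ are conjugate, so they have the same spectral invariants. The case of $v$ is symmetric.
\end{proof}

\paragraph{Classification by Newton points.} We use two theorems of He and Nie \cite[Section 3]{HN}. First, straight elements lying in the same coset of $\Wa$ and having $W$-conjugate Newton points are conjugate in $\tW$. Second, straight elements conjugate under $\Wa$ are related by a sequence of cyclic shifts.

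For a straight element $x$, the two kinds of conjugacy agree. Indeed, let $W_\fm$ and $Q^\vee_\fm$ be the Weyl group and coroot lattice of the centralizer $\fm$ of $\nu(x)$. The stabilizer of the set \eqref{eq:alcove} in $P^\vee\rtimes W_\fm$ is isomorphic to $P^\vee/Q_\fm^\vee$. It is abelian, contains $x$, and maps onto $\tW/\Wa=P^\vee/Q^\vee$. So the centralizer of $x$ meets every coset of $\Wa$. The third part of Theorem \ref{thm1} now follows from Proposition \ref{prop:shift}. \qed

\paragraph{Integrable maps.} A sequence of cyclic shifts which returns to $(u,v)$ gives a birational self-map of $\X^{u,v}$. For example, if $u,v\in\Wa$ are straight, then moving all letters of $u$ once around the word gives the refactorization map $g_-g_+\mapsto g_+g_-$, where $g_\pm\in\B_\pm$, cf.\ \cite{HKKR,FM}.

\begin{corollary}
For $u,v$ as in Theorem \ref{thm1}, every such map is Liouville integrable, and some iterate of it acts by translations on the abelian varieties of that theorem.
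\end{corollary}

\begin{proof}
The map preserves the bracket and the $H_{ij}$, and hence their Hamiltonian vector fields. Some iterate preserves every component of a generic level set. A birational self-map of an abelian variety which preserves all invariant vector fields is a translation.
\end{proof}

\end{document}
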